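# The Mandelbrot sets of fractal $n$-gons are closures of John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima proved that the Mandelbrot set $\mathcal M_n$ of fractal $n$-gons is connected and locally connected. We prove that for every $n\ge3$ its interior is connected, and is in fact a John domain dense in $\mathcal M_n$. Hence $\mathcal M_n$ has no cut points, all its holes are Jordan domains, and its boundary has dimension less than two. For $n=2$, and for all integer coefficient sets $\{-h,\dots,h\}$, we prove the John condition away from the real axis. The main step shows that the last coefficient of a defining polynomial can be moved continuously from one digit to another while its roots remain in the set.

## 1. Introduction

For a finite set $G\subset\mathbb C$, let $P^G$ be the set of power series $1+\sum_{k\ge1}a_kz^k$ with all $a_k\in G$. Let $X^G$ be the set of their zeros in the open unit disc $\mathbb D$. It is closed in $\mathbb D$.

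Let $n\ge2$ and $\xi=e^{2\pi i/n}$. The set $\mathcal M_n$ consists of the $z\in\mathbb D\setminus\{0\}$ for which the attractor of the maps $w\mapsto zw+\xi^j$, $0\le j<n$, is connected. Put
$$\Omega_n=\Big\{\frac{\xi^j-\xi^k}{1-\xi}:0\le j,k<n\Big\},\qquad \mathcal X_h=X^{\{-h,\dots,h\}}\quad(h\ge1).$$
We use the following facts from [BH, Remark 3 and Proposition 3] and [EJS, Propositions 2 and 5]:
$$\mathcal M_n=X^{\Omega_n}\supset\{n^{-1/2}<|z|<1\},\qquad \mathcal X_h\supset\{(h+1)^{-1/2}<|z|<1\}.\tag{1}$$
In particular $\mathcal M_2=\mathcal X_1$.

### Previous results

- Bousch [B1, B2] proved that every $\mathcal M_n$ is connected and that $\mathcal M_2$ is locally connected.
- Nakajima [N] proved that every $\mathcal M_n$ is connected and locally connected. More generally, he proved this for $X^G$ when $1\in G$, $X^G$ contains an annulus $\{L<|z|<1\}$, and the graph joining $a,b\in G$ whenever $(a-b)G\subset G-G$ is connected.
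- For $n\ge3$ the interior of $\mathcal M_n$ is dense. This is due to Bandt and Hung [BH] for $n\ne4$ and to Himeki and Ishii [HI] for $n=4$.
- The interior of $\mathcal X_h$ is dense off the real axis. This is due to Calegari, Koch and Walker [CKW] for $h=1$, and to Espigulé [E1] and Kewarth [K] for all $h$. Kewarth also proved that nonreal roots in $\mathbb D$ of polynomials in $P^{\{-h,\dots,h\}}$ are interior points, and that $\partial\mathcal X_h$ has zero area.
- Espigulé [E2] proved that the closure of the nonreal roots of integer polynomials of height at most $h$ is connected exactly when $h=q(q-1)$ for an integer $q$. This implies that $\operatorname{int}\mathcal M_2$ is disconnected.

These results do not decide whether $\operatorname{int}\mathcal M_n$ is connected for $n\ge3$. For example, the union of two externally tangent closed discs is connected and locally connected, and has dense but disconnected interior.

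### New results

Write $\Delta(y,r)$ for the open disc with centre $y$ and radius $r$, and $\overline\Delta_r=\{|w|\le r\}$. We say that $X\subset\mathbb D$ has the *John property* if there are $x_*\in\operatorname{int}X$ and $c\in(0,1]$ such that every $x\in X$ is joined to $x_*$ by a path $\gamma_x\subset X$ satisfying
$$\Delta(y,c|y-x|)\subset X\tag{J}$$
for all $y\in\gamma_x$. Then $\operatorname{int}X$ is dense in $X$ and is a John domain in the sense of [CJY].

**Theorem 1.** *For every $n\ge3$, the set $X=\mathcal M_n$ has the John property. Moreover:*

1. *$\operatorname{int}X$ is connected and dense in $X$, and $X$ is locally connected.*
2. *$X$ stays connected after removing any subset of $\partial X$ together with any countable set. In particular it has no cut points.*
3. *Every component of $\mathbb D\setminus X$ is a Jordan domain.*
4. *$\partial X$ has upper box dimension less than $2$.*

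For $n\ge3$ this contains the connectedness, local connectedness and density theorems above. The theorem is false for $n=2$, since $\mathcal M_2$ lies in $\mathbb R$ near $\pm\frac12$ [BaH]. Combined with [E2], it shows that **$\operatorname{int}\mathcal M_n$ is connected if and only if $n\ge3$**. The next theorem shows that the real axis is the only obstruction when $n=2$.

**Theorem 2.** *Let $h\ge1$, $X=\mathcal X_h$ and $K_\eta=\{z\in\mathbb D:|\operatorname{Im}z|\ge\eta\}$. There are a real point $x_*\in\operatorname{int}X$ and paths $\gamma_x\subset X$ from each $x\in X$ to $x_*$ with the following property. For every $\eta>0$ there is $c>0$ such that (J) holds for all $x\in X$ and $y\in\gamma_x\cap K_\eta$. Moreover, for every $\eta>0$:*

1. *Only finitely many components of $\operatorname{int}X$ meet $K_\eta$. The closure of every component of $\operatorname{int}X$ meets $\mathbb R$.*
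2. *$\partial X\cap K_\eta$ has upper box dimension less than $2$.*
3. *Let $a_k\in\{-h,\dots,h\}$ and let $\tau$ be any real number in $[-h,h]$. Every nonreal zero in $\mathbb D$ of $1+a_1z+\dots+a_{m-1}z^{m-1}+\tau z^m$ is an interior point of $X$.*

Part 3 for integer $\tau$ is Kewarth's theorem. Part 2 is a quantitative form of his zero-area theorem.

We also obtain a criterion for general coefficient sets.

**Theorem 3.** *Let $G$ be finite, $0\in G$, and $R=\max_{a\in G}|a|$. Suppose that for some $\rho>0$ the set $G+\Delta(0,\rho)$ is connected and contains $\overline\Delta_{\max\{1,(1+R)\rho\}}$. Then all conclusions of Theorem 1 hold for $X^G$.*

This criterion complements Nakajima's and does not contain it. Its hypothesis survives small perturbations of the nonzero coefficients. For example, it holds with $\rho=3/4$ for $\{a\in\mathbb Z[i]:|a|\le6\}$, and hence for all small perturbations of this set fixing $0$. For a generic perturbation, Nakajima's graph has no edge between distinct vertices.

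The constants in Theorems 1 and 2 depend on $n$ or $h$. They come from compactness arguments and are not explicit.

### Sources of the method

Following zeros along a deformation of the series goes back to Bousch and to Odlyzko and Poonen [OP]. Lemma 8 is the short hop lemma of [CKW], and our contraction argument with $\delta(z)$ follows their method of traps. Lemma 6 is a perturbed form of Hopf's chord theorem [H], which is applied in [E1] to chords of integer length. Lemma 7, and its use along a limiting direction, appear in similar form in [K, Section 3]. Self-covering sets are used in [SX, BH].

## 2. From moving coefficients to the John condition

In this section $G$ is any finite set containing $0$, and $X=X^G$. For $z\in\mathbb D$ put
$$E(z)=\Big\{\sum_{k\ge0}a_kz^k:a_k\in G\Big\},\qquad \delta(z)=\min_{f\in P^G}|f(z)|.$$
The function $\delta$ is continuous and vanishes exactly on $X$. We have $E(z)=G+zE(z)$. For a bounded set $S$, iteration gives
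$$S\subset z(G+S)\ \Longrightarrow\ S\subset zE(z)\ \Longrightarrow\ G+S\subset E(z).\tag{2}$$

Fix a compact path-connected set $\Gamma\supset G$ and put $R=\max_{\tau\in\Gamma}|\tau|$. A *$\Gamma$-polynomial of order $m\ge1$* is an expression
$$p(z)=1+a_1z+\dots+a_{m-1}z^{m-1}+\tau z^m,\qquad a_k\in G,\ \tau\in\Gamma.$$
Let $z\neq0$ and $v=\tau-p(z)/z^m$. For every $e\in E(z)$, the number $z^m(e-v)$ is the value at $z$ of a member of $P^G$. Hence
$$\delta(z)\le|z|^m\operatorname{dist}\big(\tau-p(z)/z^m,\ E(z)\big).\tag{3}$$

Call $z_0\in\mathbb D$ *stable* if there is $\varepsilon>0$ such that, for all $m$, all $\Gamma$-polynomials $p$ of order $m$, and all $z\in\mathbb D$,
$$|z-z_0|<\varepsilon\ \text{ and }\ |p(z)|\le\varepsilon|z|^m\quad\Longrightarrow\quad z\in X.\tag{4}$$
By a finite covering, one $\varepsilon$ works for all $z_0$ in a compact set of stable points.

**Lemma 4.** *Let $0<r_1<1$. There are $M\ge1$ and $C_1$ such that for every series $p=1+\sum_{k\ge1}c_kz^k$ with $|c_k|\le R$, some monic polynomial $g$ of degree at most $M$ satisfies*
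$$C_1^{-1}|g|\le|p|\le C_1|g|\quad\text{on }\overline\Delta_{r_1}.$$

*Proof.* These series form a compact family, so it suffices to find constants valid near a given member $p^0$. Choose $r\in(r_1,1)$ so that $p^0$ has no zero on $|z|=r$. For $p$ near $p^0$, let $g$ be the monic polynomial whose zeros, with multiplicity, are those of $p$ in $|z|<r$.

By Hurwitz's theorem, $\deg g$ is constant and these zeros stay away from the circle. So $|p/g|$ is uniformly bounded above and below on the circle. Apply the maximum principle to $p/g$ and $g/p$. ∎

**Proposition 5.** *Assume that*

- **(H1)** *$X\supset\{L<|z|<1\}$ for some $L\in(0,1)$;*
- **(H2)** *every zero in $\mathbb D$ of a $\Gamma$-polynomial lies in $X$.*

*Then there are $x_*\in(L,1)$ and paths $\gamma_x\subset X$ from each $x\in X$ to $x_*$ with the following property. If $K$ is closed in $\mathbb D$ and consists of stable points, then for some $c>0$, (J) holds for all $x\in X$ and $y\in\gamma_x\cap K$.*

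*Proof.* Fix $L<r_0<r_1<1$ and put $x_*=r_0$.

**Construction of the paths.** If $|x|\ge r_0$, go radially to the circle $|z|=r_0$ and then along it to $x_*$.

If $|x|<r_0$, choose $f=1+\sum a_kz^k\in P^G$ with $f(x)=0$. For each $m\ge1$ choose a path $\tau_m:[m-1,m]\to\Gamma$ from $0$ to $a_m$. Define
$$p_t(z)=1+a_1z+\dots+a_{m-1}z^{m-1}+\tau_m(t)z^m\quad(m-1\le t\le m),\qquad p_\infty=f.$$
The family $(p_t)_{t\in[0,\infty]}$ is continuous for locally uniform convergence, and $p_0=1$. With $C_0=2R/(1-r_1)$,
$$|p_s(w)-p_t(w)|\le C_0|w|^m\qquad(s,t\ge m-1,\ |w|\le r_1).\tag{5}$$

By compactness, $[0,\infty]$ splits into finitely many closed intervals $J$, each with a radius $r_J\in(r_0,r_1)$ such that no $p_t$ with $t\in J$ vanishes on $|z|=r_J$. For $t\in J$, the zeros of $p_t$ in $|z|<r_J$ form a continuously varying unordered tuple. Such a tuple over an interval can be labelled continuously [Ka, Chapter II, Theorem 5.2].

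We can therefore follow a zero $z(t)$ of $p_t$, starting from $z(\infty)=x$ and decreasing $t$, until it first reaches $|z|=r_0$. It must reach this circle because $p_0$ has no zeros. We then continue along the circle to $x_*$. The resulting path $\gamma_x$ lies in $X$ by (H1) and (H2).

**The estimate.** On the radial and circular parts, (J) follows from (H1) if $2c\le\min\{r_0-L,1-r_0\}$. It remains to treat $y=z(t)\in K$ with $d:=|y-x|>0$. Note that $d<2$.

Choose $m\geq1$ with $m-1\le t\le m$, and put $p=p_t$. Let $g$ be given by Lemma 4, with roots $w_1=y,w_2,\dots,w_l$, where $l\le M$.

The open intervals of length $d/M$ centred at the numbers $|w_k-y|$ cannot cover $[0,d]$. The function $|z(s)-y|$ takes every value in $[0,d]$ for $s\in[t,\infty]$. So some $w^*=z(s)$ with $s\ge t$ satisfies
$$|w^*-y|\le d,\qquad |w^*-w_k|\ge\frac d{2M}\quad(1\le k\le l).\tag{6}$$
Since $p_s(w^*)=0$, (5) gives $|p(w^*)|\le C_0|w^*|^m$. Therefore
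$$\Big(\frac d{2M}\Big)^M\le|g(w^*)|\le C_0C_1r_0^m.$$
It follows that $md\le C_2$, with $C_2$ independent of $x$ and $y$.

Put $\kappa=1/(2+2R)$. The equation $p(y)=0$ implies $|y|\ge2\kappa$. Take $\varepsilon$ as in (4) for the compact set $K\cap\overline\Delta_{r_0}$, and let $2c\le\min\{\varepsilon,\kappa,r_1-r_0\}$.

Suppose $|w-y|<cd$. Then $|w-y|<\varepsilon$ and $\kappa\le|w|\le r_1$. By (6),
$$|w-w_1|\le2Mc\,|w^*-w_1|,\qquad |w-w_k|\le|w^*-w_k|+2d\le(1+4M)|w^*-w_k|.$$
Thus $|g(w)|\le c(1+4M)^M|g(w^*)|$. Also $|w^*/w|^m\le(1+2d/\kappa)^m\le e^{2C_2/\kappa}$. Combining these bounds,
$$|p(w)|\le c\,(1+4M)^MC_1^2C_0\,e^{2C_2/\kappa}\,|w|^m.$$
For small $c$, independent of $x$ and $y$, this is at most $\varepsilon|w|^m$. Then $w\in X$ by (4). ∎

**The John property in Theorem 3.** Put $V=G+\Delta(0,\rho)$. Let $\Gamma$ be the union of the segments $[a,b]$ with $a,b\in G$ and $|a-b|<2\rho$. This is a compact path-connected subset of $V$, and $\max_\Gamma|\tau|=R$. Choose $\varepsilon\in(0,1]$ with $\Gamma+\overline\Delta_\varepsilon\subset V$.

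For $1/(1+R)\le|z|<1$, applying (2) to $S=\overline\Delta_\rho$ gives $V\subset E(z)$. When $|z|$ is close to $1$ we have $-1/z\in V$, so (H1) holds.

Now let $z\in\mathbb D$ and $|p(z)|\le\varepsilon|z|^m$, where $p$ is a $\Gamma$-polynomial of order $m$. Then
$$1\le R(|z|+\dots+|z|^m)+|z|^m.$$
The right side is increasing in $|z|$ and equals $1$ at $|z|=1/(1+R)$. So $|z|\ge1/(1+R)$, and $\tau-p(z)/z^m\in V\subset E(z)$. By (3), $z\in X$.

Hence (H2) holds and every point is stable. Apply Proposition 5 with $K=\mathbb D$. ∎

## 3. Two lemmas on translates

We use the standard fact that two paths in a closed topological disc meet if their endpoints are interlaced on its boundary.

**Lemma 6.** *Let $U\subset\mathbb C$ be compact and path-connected, with $U\cap(U+1)\ne\emptyset$. Let $0<\operatorname{Re}v<1$ and $\operatorname{Im}v\le0$. Suppose that for some $Q\in U$ the ray $\{Q+v+iy:y>0\}$ misses $U\cup(U+1)$. Then $v\in U-U$ or $v-1\in U-U$.*

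*Proof.* Form two curves.

- The first comes vertically from below to a lowest point of $U+v$, runs inside $U+v$ to $Q+v$, and leaves vertically upward.
- The second comes horizontally from the left to a leftmost point of $U$, runs inside $U\cup(U+1)$ to a rightmost point of $U+1$, and leaves horizontally to the right.

They join opposite pairs of sides of a large square, so they meet.

The horizontal rays miss the first curve because $0<\operatorname{Re}v<1$. The open lower vertical ray misses $U\cup(U+1)$ because $\operatorname{Im}v\le0$, and the open upper one misses it by assumption. Hence $U+v$ meets $U\cup(U+1)$. ∎

**Lemma 7.** *Let $Y\subset\mathbb C$ be compact and path-connected, and let $v\notin Y-Y$. Suppose $Q,Q'\in Y$ lie on a line parallel to $v$, and the open segment between them misses $Y$. Then $|Q-Q'|\le|v|$.*

*Proof.* After a rigid motion and relabelling, $v>0$ and $Q\le Q'$ are real. Suppose $Q'-Q>v$.

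Take a path in $Y$ from $Q$ to $Q'$. Stop it at its first visit $b$ to $[Q',\infty)$, and start it at its last preceding visit $a$ to $(-\infty,Q]$. The resulting path $\sigma$ meets $\mathbb R$ only at its endpoints, so it lies in one closed half-plane.

Since $a<a+v<b<b+v$, the paths $\sigma$ and $\sigma+v$ have interlaced endpoints on the boundary of a large half-disc. They therefore meet, which gives $v\in Y-Y$, a contradiction. ∎

## 4. Stability for polygons and collinear digits

We treat both families together, using the following data.

| $X$ | digit set $D$ | group $\mu$ | region $W$ |
|---|---|---|---|
| $\mathcal M_n$, $n\ge3$ | $\{\xi^j/(1-\xi)\}$ | $\{\pm\xi^j\}$ | $\mathbb D$ |
| $\mathcal X_h$ | $\{0,\dots,h\}$ | $\{\pm1\}$ | $\mathbb D\setminus\mathbb R$ |

Put $N=|D|$ and $G=D-D$, and set $h=1$ in the polygon case. By (1), $X=X^G$ and (H1) holds with $L=N^{-1/2}$. Consecutive digits differ by an element of $\mu$. Also $\mu\subset G$, and $uG=G$ for all $u\in\mu$. These properties, and $G$ itself, are unchanged if $D$ is replaced by $-D$.

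Let $\Gamma$ be the union of the *edges* $[a,a+u]$ with $a,a+u\in G$ and $u\in\mu$. It contains $G$ and is path-connected, since $d-d'$ is joined to $0$ by moving $d$ through consecutive digits to $d'$.

We shall prove that (H2) holds and that every point of $W$ is stable.

### Free pairs

For $z\in\mathbb D\setminus\{0\}$ put
$$A(z)=\Big\{\sum_{k\ge0}d_kz^k:d_k\in D\Big\},\qquad T(z)=zA(z).$$
These compact sets vary continuously in the Hausdorff metric. We have $A(z)=D+T(z)$ and $T(z)-T(z)=zE(z)$. By $\mu$-invariance,
$$\operatorname{dist}(T(z),T(z)+u)=\operatorname{dist}(u,zE(z))=\delta(z)\qquad(u\in\mu).\tag{7}$$

**Lemma 8.** *For $s>\delta(z)$, the compact set $U(z,s)=T(z)+\overline\Delta_{s/2}$ is path-connected and meets its translate by $1$. Its difference set is $zE(z)+\overline\Delta_s$, which is $\mu$-invariant.*

*Proof.* Call a set $\sigma$-chained if any two of its points are joined by a finite sequence in the set with steps at most $\sigma$. If $A(z)$ is $\sigma$-chained, then each piece $d+T(z)$ is $|z|\sigma$-chained. By (7), $A(z)$ is then $\max\{|z|\sigma,\delta(z)\}$-chained.

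Iterating from $\sigma=\operatorname{diam}A(z)$ shows that $A(z)$, and hence $T(z)$, is $s$-chained. So $U(z,s)$ is path-connected. The remaining claims follow from (7) and the definitions. ∎

Call a pair $(z,v)$, with $z\in\mathbb D\setminus\{0\}$ and $v\in\mathbb C$, *free* if $\operatorname{dist}(v,E(z))>\delta(z)$. Since $E(z)=G+zE(z)$, a free pair satisfies $\operatorname{dist}(v-a,zE(z))>\delta(z)$ for every $a\in G$. This gives (F1) and (F2) below, and (3) gives (F3).

- **(F1)** If $(z,v)$ is free, so are $(z,(v-a)/z)$ for $a\in G$ and $(z,uv)$ for $u\in\mu$.
- **(F2)** If $(z,v)$ is free and $s>\delta(z)$ is close enough to $\delta(z)$, then $U=U(z,s)$ satisfies $(v-a)/u\notin U-U$ for all $a\in G$ and $u\in\mu$.
- **(F3)** If $z\in\mathbb D\setminus X$ is nonzero and $p$ is a $\Gamma$-polynomial of order $m$ with last coefficient $\tau$, then $(z,\tau-p(z)/z^m)$ is free.

**Lemma 9.** *No pair $(z,v)$ with $v\in\Gamma$ is free. Consequently (H2) holds.*

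*Proof.* For $v\in G\subset E(z)$ this is clear. Let $v=a+tu$ lie on an edge, with $0<t<1$, and suppose $(z,v)$ is free. By (F2), applied to $a$ and $a+u$, neither $t$ nor $t-1$ lies in $U-U$. This contradicts Lemma 6 with $Q$ a highest point of $U$. Now (H2) follows from (F3). ∎

### The top face

To obtain stability we must show that Lemma 9 survives perturbation. The following *exceptional* parameters need a separate argument:
$$z\in\{\pm\tfrac12,\pm\tfrac i2\}\ \text{ for }\mathcal M_4,\qquad z=\pm i/\sqrt N\ \text{ for }\mathcal X_h.$$

**Lemma 10.** *Let $z\in W$ be non-exceptional, with $0<|z|\le N^{-1/2}$. After replacing $D$ by $-D$ if necessary, the set $F$ of highest points of $T(z)$ satisfies:*

- *(a) $\operatorname{diam}F<1$;*
- *(b) for every $t\in(0,1)$ there is $Q\in F$ with $Q+t\notin F$ and $Q+t-1\notin F$.*

*Proof.* Put $r=|z|$. We have $F=\sum_{k\ge1}F_k$, where $F_k$ is the set of highest points of $z^kD$. Each $F_k$ is a single point or a horizontal progression of $h+1$ points with step $r^k$. Let $I$ be the set of indices of the second kind. If $I$ is empty, $F$ is a point and we are done.

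Otherwise we claim that $I$ consists of multiples of some integer $q\ge1$ with $r^q<1/(h+1)$. Every $k\in I$ satisfies $z^k\in\mathbb R\mu$. The positive integers with this property are the multiples of the least one, $q_0$.

In the collinear case $q_0\ge2$, so $r^{q_0}\le r^2\le1/(h+1)$. Equality throughout occurs only at the exceptional parameters. So $q=q_0$ works.

In the polygon case $r^{q_0}<1/2$ if $q_0\ge2$, or if $n\ge5$, or if $n=4$ and $z$ is not exceptional. There remains $n=3$ with $q_0=1$. Then $z=\pm r\xi^j$, so $z^kD$ is a positive multiple of $zD$ for every odd $k$. A triangle and its negative cannot both have a horizontal top side. After replacing $D$ by $-D$ if necessary, $I$ therefore contains only even integers. Now $q=2$ works, since $r^2\le1/3$. This proves the claim.

Put $\lambda=r^q$. Up to translation,
$$F=\Big\{\sum_{k\in J}e_k\lambda^k:e_k\in\{0,\dots,h\}\Big\}$$
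for a set $J$ of positive integers. Let $b_k=h\sum_{l\in J,\,l>k}\lambda^l$. Since $\lambda<1/(h+1)$, we have $b_k<\lambda^k$ for all $k\ge0$. In particular the convex hull of $F$ is $[0,b_0]$ with $b_0<1$, which proves (a).

The gaps of $F$ in $[0,b_0]$ have lengths $\lambda^k-b_k$ with $k\in J$. They are shorter than $1-b_0$, because
$$b_0+\lambda^k-b_k\le h(\lambda+\dots+\lambda^k)+\lambda^k<1.$$
Here the middle expression is increasing in $\lambda$ and equals $1$ at $\lambda=1/(h+1)$.

The interval $(b_0-t,1-t)$ has length $1-b_0$ and meets $[0,b_0]$. So it contains a point $Q\in F$. Then $Q+t>b_0$ and $Q+t-1<0$, which proves (b). ∎

### The main step

**Proposition 11.** *Let $z_0\in X\cap W$ with $|z_0|\le N^{-1/2}$, and let $v\in\Gamma$. No sequence of free pairs $(z_j,v_j)$ converges to $(z_0,v)$.*

*Proof.* Suppose such a sequence exists.

**Case 1: $z_0$ is exceptional.** Identify $\mathbb C$ with $\mathbb R^2$. For $\mathcal M_4$ take $S=[-\frac23,\frac23]^2$. Then
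$$S/z_0=[-\tfrac43,\tfrac43]^2\subset(-\tfrac53,\tfrac53)^2=G+\operatorname{int}S.$$
For $\mathcal X_h$ take $S=[-\frac23,\frac23]\times[-\frac34\sqrt N,\frac34\sqrt N]$. Then
$$S/z_0=[-\tfrac34N,\tfrac34N]\times[-\tfrac23\sqrt N,\tfrac23\sqrt N].$$
Since $N\ge2$, this lies in
$$G+\operatorname{int}S=(-N+\tfrac13,N-\tfrac13)\times(-\tfrac34\sqrt N,\tfrac34\sqrt N).$$

In both cases the inclusion $S/z\subset G+S$ persists for $z$ near $z_0$, and $G+S$ is a neighbourhood of $\Gamma$. By (2), $v_j\in E(z_j)$ for large $j$, a contradiction.

From now on $z_0$ is not exceptional. Choose the sign of $D$ as in Lemma 10. Put $T=T(z_0)$, and let $F$ be its set of highest points. Note that $\delta(z_0)=0$. So for any sequence of free pairs with $z_j\to z_0$, we can choose sets $U_j=U(z_j,s_j)$ as in (F2) with $s_j\to0$. Then $U_j\to T$ in the Hausdorff metric.

**Case 2: $v=a+tu$ lies on an edge $[a,a+u]$, with $0<t<1$.** Put $w_j=(v_j-a)/u$, so that $w_j\to t$. By (F2),
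$$w_j,\ w_j-1\notin U_j-U_j.$$
Exchanging the ends of the edge replaces $w_j$ by $1-w_j$. After passing to a subsequence we may therefore assume $\operatorname{Im}w_j\le0$.

Choose $Q$ by Lemma 10(b). The closed upward ray from $Q+t$ misses the compact set $T\cup(T+1)$, so it has positive distance from that set. Choose $Q_j\in U_j$ with $Q_j\to Q$. For large $j$ we have $0<\operatorname{Re}w_j<1$, and the upward ray from $Q_j+w_j$ misses $U_j\cup(U_j+1)$. This contradicts Lemma 6.

**Case 3: $v\in G$.** By (F1) we may replace $v_j$ by $(v_j-v)/z_j$, and so assume $v_j\to0$. Each $v_j$ is nonzero because $0\in E(z_j)$.

*Choice of a direction.* Let $\Theta$ be the set of all limits of $v_j/|v_j|$ along sequences of free pairs tending to $(z_0,0)$. It is nonempty, and it is closed by a diagonal argument. By (F1) it is invariant under multiplication by $\mu$ and by $|z_0|/z_0$.

A nonempty closed subsemigroup of the circle is a group. So $\Theta$ is invariant under the closed group $H$ generated by $\mu$ and $z_0/|z_0|$. This group is either the whole circle or a finite cyclic group containing $-1$. In both cases there is $\alpha\in[0,\pi)$ such that
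$$e^{-i\alpha}\in\Theta,\qquad e^{-i\beta}\notin H\quad\text{for }0<\beta\le\alpha.\tag{8}$$
Indeed, take $\alpha=0$ in the first case, and $\alpha\in[0,2\pi/|H|)$ in the second.

Put $\ell_\beta(w)=\operatorname{Im}(e^{i\beta}w)$. We claim that
$$\text{every maximum point of }\ell_\alpha\text{ on }T\text{ lies in }F.\tag{9}$$
This is clear if $\alpha=0$, so let $\alpha>0$. The convex hull of $z_0^kD$ is a polygon or segment whose side directions lie in $H$. By (8), $\ell_\beta$ has a unique maximum point on $z_0^kD$ for each $\beta\in(0,\alpha]$. This point is locally constant in $\beta$, hence constant. Letting $\beta\to0$ shows that it is a highest point of $z_0^kD$. Since $T=\sum_{k\ge1}z_0^kD$, (9) follows.

*The contradiction.* Take free pairs $(z_j,v_j)\to(z_0,0)$ with $v_j/|v_j|\to e^{-i\alpha}$, and corresponding sets $U_j$. The set $Y_j=U_j\cup(U_j+1)$ is compact and path-connected. Applying (F2) with $a=0,\pm1$ gives $v_j\notin Y_j-Y_j$.

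The functionals $\varphi_j(w)=\operatorname{Im}(w\overline{v_j}/|v_j|)$ converge to $\ell_\alpha$. The intervals $\varphi_j(U_j)$ and $\varphi_j(U_j+1)$ intersect, so both contain
$$t_j=\min\Big\{\max_{U_j}\varphi_j,\ \max_{U_j+1}\varphi_j\Big\}.$$
Since $\ell_\alpha(1)=\sin\alpha\ge0$, we have $t_j\to\max_T\ell_\alpha$.

The line $\{\varphi_j=t_j\}$ is parallel to $v_j$. Choose a closest pair $Q_j\in U_j$, $Q_j'\in U_j+1$ on this line. The open segment between them misses $Y_j$, so Lemma 7 gives $|Q_j-Q_j'|\le|v_j|\to0$.

A subsequential limit $Q$ of $Q_j$ therefore lies in $T\cap(T+1)$ and maximizes $\ell_\alpha$ on $T$. By (9), $Q\in F$. The point $Q-1\in T$ has the same height, so it also lies in $F$. This contradicts Lemma 10(a). ∎

**Corollary 12.** *Every point of $W$ is stable.*

*Proof.* Suppose $z_0\in W$ is not stable. Then there are $z_j\to z_0$ in $\mathbb D\setminus X$ and $\Gamma$-polynomials $p_j$, of order $m_j$ and with last coefficient $\tau_j$, such that $|p_j(z_j)|\le|z_j|^{m_j}/j$. In particular $z_j\ne0$. By (1), $|z_0|\le N^{-1/2}$.

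Pass to a subsequence along which $\tau_j\to v\in\Gamma$, the $p_j$ converge coefficientwise, and $m_j$ is constant or tends to infinity. The limit of the $p_j$ is a $\Gamma$-polynomial or a member of $P^G$, and it vanishes at $z_0$. Hence $z_0\in X$, by (H2) or by definition.

By (F3), the pairs $(z_j,\tau_j-p_j(z_j)/z_j^{m_j})$ are free. They converge to $(z_0,v)$, contradicting Proposition 11. ∎

## 5. Proofs of the theorems

### Theorems 1 and 3

For $\mathcal M_n$ with $n\ge3$, the John property follows from (1), Lemma 9, Corollary 12 and Proposition 5 with $K=\mathbb D$. For Theorem 3 it was proved in Section 2. We deduce statements 1–4 from the John property and (H1).

**1.** Every point of $\gamma_x$ other than $x$ is interior. So $\operatorname{int}X$ is dense in $X$ and path-connected.

For $\eta>0$, choose a finite set $Z\ni x_*$ meeting every disc of radius $c\eta$ contained in $\mathbb D$. Follow $\gamma_x$ until it reaches $x_*$ or distance $\eta$ from $x$. By (J), $x$ can then be joined to a point of $Z$ by a path in $X\cap\Delta(x,2\eta)$. Hence $X$ is a finite union of connected sets of diameter at most $8\eta$.

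Take the closures of these sets in $X$. The union of those containing a given point is a connected neighbourhood of that point, of diameter at most $16\eta$. So $X$ is locally connected.

**2.** A plane domain minus a countable set is connected and dense in the domain. The remaining part of $X$ therefore has a connected dense subset.

**3.** By statement 1 and (H1), the set $X\cup(\widehat{\mathbb C}\setminus\mathbb D)$ is a locally connected continuum with connected dense interior. In particular it has no cut points. Every complementary component of a nondegenerate locally connected continuum without cut points in the sphere is a Jordan domain [Ku, §61.II, Theorem 4].

**4.** Let $B=\partial X\cap\mathbb D$, a subset of $X\cap\overline\Delta_L$. For $x\in B$ and $0<r<x_*-L$, the path $\gamma_x$ contains a point $y$ with $|y-x|=r$. The disc $\Delta(y,cr)$ misses $B$.

It follows that for some integer $k\ge2$, every sufficiently small square, when divided into $k^2$ equal squares, has one that misses $B$. Indeed, either $B$ misses the middle ninth of the square, or we apply the preceding statement to a point of $B$ there, with $r$ one tenth of the side.

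Iterating gives upper box dimension at most $\log(k^2-1)/\log k<2$ for $B$. The rest of $\partial X$ is the unit circle. ∎

### Theorem 2

The paths and the estimate (J) come from (1), Lemma 9, Corollary 12 and Proposition 5 with $K=K_\eta$.

**1.** Every component $\Omega$ of $\operatorname{int}X$ contains a nonreal point $x$. The path $\gamma_x$ ends on $\mathbb R$. Before its first real point it lies in $\operatorname{int}X$, hence in $\Omega$. So $\overline\Omega$ meets $\mathbb R$.

If $x\in\Omega\cap K_\eta$, the path stays in $K_{\eta/2}$ until it first reaches distance $\eta/2$ from $x$. By (J), $\Omega$ contains a disc whose radius depends only on $h$ and $\eta$. Only finitely many disjoint such discs fit in $\mathbb D$.

**2.** Repeat the proof of statement 4 above with $B=\partial X\cap K_\eta$, with $r<\eta/2$, and with the constant $c$ belonging to $K_{\eta/2}$.

**3.** Here $\Gamma=[-h,h]$, so the given polynomial $p$ is a $\Gamma$-polynomial. Let $z_0\in\mathbb D\setminus\mathbb R$ be a zero of $p$. It is stable by Corollary 12. Both inequalities in (4) hold for all $z$ sufficiently near $z_0$, so $z_0\in\operatorname{int}X$. ∎
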